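# The realization problem for Bézout monoids: a sharp threshold at $\aleph_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that every Bézout monoid is the monoid of finitely generated ideals of an arithmetical ring, or equivalently of a Bézout ring. We prove the conjecture for all Bézout monoids of cardinality at most $\aleph_1$, and we give a counterexample of cardinality $\aleph_2$. Consequently, the Bézout monoid axioms give exactly the first-order theory of divisibility in Bézout rings, but no set of first-order axioms characterizes the monoids that occur. All results are proved in ZFC.

## 1. Introduction

Rings are commutative with $1$. Let $\operatorname{Div}(R)$ be the multiplicative monoid of finitely generated ideals of $R$, and let $\operatorname{Prin}(R)$ be the submonoid of principal ideals. Both are ordered by reverse inclusion, and their isomorphisms are understood to be isomorphisms of ordered monoids. A ring is *Bézout* if the two monoids coincide, and *arithmetical* if its ideal lattice is distributive.

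We write abstract monoids additively. A **Bézout monoid** is a commutative monoid $(S,+,0)$ with an absorbing element $\infty$ such that:

- **(B1)** the relation $a\le b\iff b\in a+S$ is a partial order making $S$ a distributive lattice;
- **(B2)** addition distributes over $\wedge$ and $\vee$;
- **(B3)** if $d=a\wedge b$ and $a=d+a'$, then there is $b'$ with $b=d+b'$ and $a'\wedge b'=0$.

These monoids were introduced by Bosbach [5] and studied by Ánh, Márki and Vámos [2]. If $R$ is arithmetical, for instance Bézout, then $\operatorname{Div}(R)$ is a Bézout monoid [2, Proposition 1.6]. The converse is left open in [2]. Ánh, Kearnes and Szendrei [1] state it as a conjecture and call it a major open problem.

**Conjecture.** Every Bézout monoid is isomorphic to $\operatorname{Div}(R)$ for some arithmetical ring $R$.

By a theorem of D. D. Anderson, it is equivalent to ask for a Bézout ring (see [1, §4]).

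### Previous results

The Krull–Kaplansky–Jaffard–Ohm theorem realizes $G^+\cup\{\infty\}$ by a Bézout domain, for every lattice-ordered abelian group $G$. In the presence of zero divisors, the best results I know establish the conjecture for three special classes:

- semihereditary Bézout monoids (Ánh and Siddoway [3]);
- Bézout monoids with a single minimal $m$-prime filter (Ánh and Siddoway [4]);
- Vasconcelos monoids (Ánh, Kearnes and Szendrei [1, Theorem 4.6]).

To my knowledge, the conjecture was open even for countable monoids.

### New results

**Theorem A.** Let $S$ be a Bézout monoid with $|S|\le\aleph_1$, and let $k$ be a finite or countable field. Then $S\cong\operatorname{Div}(R)$ for some Bézout $k$-algebra $R$ of stable range one.

**Theorem B.**

1. There is a Bézout monoid of cardinality $\aleph_2$ that is not isomorphic to $\operatorname{Div}(R)$ or to $\operatorname{Prin}(R)$ for any ring $R$.
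2. There is such a monoid of cardinality $\aleph_3$ that is semiprime, meaning that $a+a=\infty$ implies $a=\infty$.

Thus the conjecture is false, and **the least cardinality of a counterexample is exactly $\aleph_2$**.

One might try to prove Theorem A by taking quotients of the Jaffard–Ohm domains. That method has a different sharp threshold.

**Theorem C.**

1. Every countable Bézout monoid is isomorphic to $\operatorname{Div}(D/I)$ for some Bézout domain $D$ and ideal $I$.
2. Some Bézout monoid of cardinality $\aleph_1$ is not isomorphic to $\operatorname{Div}(D/I)$ for any Prüfer domain $D$ and ideal $I$.

**Corollary D.** A first-order sentence holds in $\operatorname{Div}(R)$ for all Bézout rings $R$ if and only if it holds in all Bézout monoids. The class of monoids isomorphic to such a $\operatorname{Div}(R)$ is not first-order axiomatizable.

*Proof.* By the Löwenheim–Skolem theorem, every Bézout monoid is elementarily equivalent to a countable one, to which Theorem A applies. This gives the first assertion. The second then follows from Theorem B. ∎

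### Method and credit

The starting point is the theorem of Castiglioni, Menni and Zuluaga Botero [6] on *integral rigs*, which are commutative semirings satisfying $1+x=1$. Every integral rig is the rig of global sections of a sheaf of really local integral rigs. A Bézout monoid is an integral rig with sum $\wedge$ and product $+$, and its stalks are chains. Sheaf representations specific to Bézout monoids appear already in [2].

We use this representation in both directions. Passing to stalks gives a Gauss lemma with values in $S$, on which the construction of rings rests. Prescribing the stalks and taking global sections gives the counterexamples.

Two further techniques come from the study of congruence lattices. One is amalgamation along Ditor's ladders [7, 9]. The other turns a cube-shaped diagram into a single object by means of Kuratowski's theorem [10], as in the condensates of Gillibert and Wehrung [8]. The main new ingredients are the amalgamation theorem (Proposition 4.1) and the obstructions in Section 6.

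## 2. Stalks and the Gauss lemma

Throughout Sections 2–4, fix a Bézout monoid $S$ and a finite or countable field $k$. We assume $0\ne\infty$, since the one-element monoid is realized by the zero ring.

Expanding the right-hand side by (B2) gives
$$(a+b)\wedge c\le (a\wedge c)+(b\wedge c).\tag{2.1}$$
Applying (B3) to the pair $d,\infty$ gives
$$d+c=d\ \Longrightarrow\ \text{there is } e \text{ with } d+e=\infty \text{ and } c\wedge e=0.\tag{2.2}$$

A *point* of $S$ is a downward closed submonoid $F$ such that $\infty\notin F$, and such that $a\wedge b\in F$ implies $a\in F$ or $b\in F$. Define
$$a\le_F b\iff a\le b+w\text{ for some }w\in F.$$
This preorder is compatible with $+$ and $\wedge$. The quotient by the associated equivalence relation $\equiv_F$ is the *stalk* $S_F$. This is the localization of [6, §3]. Part (a) below is the subdirect representation of [6, §13], and we include a direct proof.

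**Lemma 2.1.**

(a) Elements of $S$ that agree in every stalk are equal.

(b) Each $S_F$ is totally ordered. If $a<b$ and $a+c\ne\infty$ in $S_F$, then $a+c<b+c$ in $S_F$.

*Proof.* (a) Suppose $a\not\le b$. The set $\{w:a\le b+w\}$ is a lattice filter omitting $0$. Extend it to a maximal such filter $M$, and put $F=S\setminus M$. If $x,y\in F$, maximality gives $m\in M$ with $x\wedge m=y\wedge m=0$. By (2.1), $(x+y)\wedge m=0$, so $x+y\in F$. The other conditions for a point hold because $M$ is a proper filter. By construction, $a\not\le_F b$.

(b) Write $a=d+a'$ and $b=d+b'$ with $d=a\wedge b$ and $a'\wedge b'=0$. One of $a',b'$ lies in $F$, so $a\le_F b$ or $b\le_F a$.

Now suppose $a\le_F b$ and $a+c\equiv_F b+c\not\equiv_F\infty$. We show that $a\equiv_F b$. After adding an element of $F$ to $b$, we may assume $b=a+h$. Put $z=a+c$. Then $z+h\le z+w$ for some $w\in F$. Put $f=h\wedge w\in F$ and write $h=f+h'$. Then
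$$z+f=(z+h)\wedge(z+w)=z+h=(z+f)+h'.$$
By (2.2), there is $e$ with $z+f+e=\infty$ and $e\wedge h'=0$. Since $z\not\equiv_F\infty$, we have $e\notin F$. Hence $h'\in F$, so $h\in F$ and $a\equiv_F b$. ∎

A *valuation* on a ring $R$ with values in $S$ is a map $v:R\to S$ satisfying
$$v(1)=0,\quad v(0)=\infty,\quad v(ab)=v(a)+v(b),\quad v(a+b)\ge v(a)\wedge v(b).$$

A **chart** is a finite set $X$ of variables together with a value $v(x)\in S$ for each $x\in X$. Extend $v$ additively to monomials. For $f\in k[X]$, let $v(f)$ be the meet of the values of the monomials occurring in $f$, with $v(0)=\infty$.

**Lemma 2.2 (Gauss lemma).** The map $v:k[X]\to S$ is a valuation.

*Proof.* Only multiplicativity needs proof, and by Lemma 2.1(a) we may work in a stalk. There let $a=v(f)$ and $b=v(g)$. Clearly $v(fg)\ge a+b$, so assume $a+b\ne\infty$.

Let $f_0$ be the sum of the terms of $f$ of value $a$, and $g_0$ the sum of the terms of $g$ of value $b$. Both are nonzero because the stalk is a chain. By Lemma 2.1(b), the terms of $fg$ of value $a+b$ sum to $f_0g_0$, which is nonzero. ∎

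Let $R_X$ be obtained from $k[X]$ by factoring out the ideal $\{f:v(f)=\infty\}$ and inverting all polynomials of value $0$. The rule $v(p/q)=v(p)$ defines a valuation on $R_X$, and
$$v(r)=\infty\iff r=0,\qquad v(r)=0\iff r\text{ is a unit}.\tag{2.3}$$

## 3. Admissible maps

A *grading* of a chart $X$ is a map $\gamma$ from $X$ to an abelian group. It grades $k[X]$, with the zero polynomial homogeneous of every degree. Call $r\in R_X$ *homogeneous of degree $\alpha$* if $r=p/q$ for homogeneous polynomials $p,q$ with $\deg p-\deg q=\alpha$ and $v(q)=0$.

Products of homogeneous elements, sums of homogeneous elements of the same degree, and inverses of homogeneous units are homogeneous of the expected degrees. If $r_1,\dots,r_n$ are homogeneous of pairwise distinct degrees, then
$$v(r_1+\dots+r_n)=v(r_1)\wedge\dots\wedge v(r_n).\tag{3.1}$$
Indeed, over a common homogeneous denominator the numerators have no monomial in common.

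Write $e_x$ for the standard basis vectors of $\mathbb Z^X$. A value-preserving $k$-algebra homomorphism $\varphi:R_X\to R_Y$ is **admissible** if there is a grading $\lambda:Y\to\mathbb Z^X$ for which each $\varphi(x)$ is homogeneous of degree $e_x$. For example, adjoining variables with arbitrary values gives an admissible map.

Given $\varphi$, we call a grading of $Y$ *compatible* with a grading of $X$ if $\varphi$ sends homogeneous elements to homogeneous elements of the same degree.

**Lemma 3.1.**

(a) Let $\lambda:Y\to\mathbb Z^X$ be a grading. For each $x\in X$, let $r_x\in R_Y$ be homogeneous of degree $e_x$ and of value $v(x)$. Then $x\mapsto r_x$ extends uniquely to an admissible map $R_X\to R_Y$.

(b) If $R_X\to R_Y$ is admissible, then every grading of $X$ has a compatible grading of $Y$.

(c) Composites of admissible maps are admissible.

*Proof.* (a) Distinct monomials go to homogeneous elements of distinct degrees. By (3.1), the substitution $k[X]\to R_Y$ preserves values. By (2.3), it extends uniquely to $R_X$.

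(b) Let $\lambda$ witness admissibility. Extend the given grading $\gamma$ linearly to $\mathbb Z^X$, and use $\gamma\circ\lambda$.

(c) Apply (b) to the second map and to the grading that witnesses admissibility of the first. ∎

Let $x,y$ be distinct variables of a chart. By (B3), write
$$v(x)=d+s,\qquad v(y)=d+t,\qquad d=v(x)\wedge v(y),\qquad s\wedge t=0.$$
Replace $x,y$ by variables $x',y',w$ with values $s,t,d$, and substitute
$$x\mapsto wx',\qquad y\mapsto wy'.$$
We call this a **blow-up**. It is injective on polynomial rings, sends monomials to monomials, and preserves values. Any grading extends compatibly by giving $x',y'$ the degrees of $x,y$ and giving $w$ degree $0$. In particular, a blow-up induces an admissible map.

The next lemma adapts the familiar principalization of monomial ideals.

**Lemma 3.2.** Let $a,b\in k[X]$ be nonzero. After finitely many blow-ups, we have polynomial identities $a=ma'$ and $b=mb'$, where $m$ is a monomial and $v(a')\wedge v(b')=0$.

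*Proof.* First suppose that $a,b$ are monomials. Let $c_x\in\mathbb Z$ be the exponent of $x$ in $a/b$. Call a pair of variables $(x,y)$ *bad* if $c_x>0>c_y$ and $v(x)\wedge v(y)\ne0$. Call $c_x-c_y$ its *gap*.

Blow up a bad pair $(x,y)$ of maximal gap $N$, and rename $x',y'$ as $x,y$. The exponents of the old variables are unchanged, and their values do not increase. So no new bad pair arises among them, and $(x,y)$ is no longer bad.

The new variable has $c_w=c_x+c_y$, and its value is at most each of the former values of $x$ and $y$. If $(w,z)$ is bad, then $(x,z)$ was bad before, and
$$c_w-c_z<c_x-c_z\le N.$$
Likewise, if $(z,w)$ is bad, then $(z,y)$ was bad before, and $c_z-c_w<c_z-c_y\le N$. Hence the number of bad pairs of gap $N$ decreases and no larger gap appears. The process therefore terminates.

When no bad pair remains, let $m$ be the greatest common monomial divisor of $a$ and $b$. Repeated use of (2.1) gives $v(a')\wedge v(b')=0$.

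Next consider monomials $m_1,\dots,m_r$. We claim that blow-ups achieve $m_i=mn_i$ with $\bigwedge_i v(n_i)=0$. Suppose this has been done for $i<r$. Further blow-ups preserve it. The two-monomial case gives $m=m'n$ and $m_r=m'n_r$ with $v(n)\wedge v(n_r)=0$. Then
$$\bigwedge_{i<r}v(nn_i)\wedge v(n_r)=v(n)\wedge v(n_r)=0,$$
which proves the claim by induction. Apply it to all monomials occurring in $a$ or $b$. ∎

**Lemma 3.3.** Let $X$ be a graded chart, and let $r_1,r_2\in R_X$ be homogeneous of degree $0$ with $v(r_1)=v(r_2)$. Then there are an admissible map $\varphi:R_X\to R_Y$, a compatible grading of $Y$, and a homogeneous unit $u\in R_Y$ of degree $0$ such that
$$\varphi(r_1)=u\,\varphi(r_2).$$
The map is obtained by blow-ups and by adjoining at most one variable.

*Proof.* If the common value is $\infty$, both elements are zero and we take $u=1$. Otherwise, clear denominators. This reduces the problem to nonzero homogeneous polynomials $a,b$ of equal degree and equal value.

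Apply Lemma 3.2, extending the grading at each blow-up. We obtain $a=ma'$ and $b=mb'$, with $a',b'$ homogeneous of equal degree. Moreover,
$$v(m)=v(a)\wedge v(b)=v(a)=v(b),$$
so $v(m)+v(a')+v(b')=v(m)$. By (2.2), choose $e\in S$ with
$$v(m)+e=\infty,\qquad e\wedge\bigl(v(a')+v(b')\bigr)=0.$$

Adjoin a variable $z$ of value $e$ and degree $\deg a'$. By (2.3), $mz=0$ in the new ring, and $a'+z$ and $b'+z$ are units. Thus
$$u=\frac{a'+z}{b'+z}$$
is a homogeneous unit of degree $0$, and $ub=um(b'+z)=m(a'+z)=a$. ∎

With the zero grading, Lemma 3.3 applies to any two elements of equal value.

## 4. Amalgamation and realization

**Proposition 4.1 (amalgamation).** Let $\varphi:R_X\to R_Y$ and $\psi:R_X\to R_Z$ be admissible. Then there are a chart $W$ and admissible maps $P:R_Y\to R_W$ and $Q:R_Z\to R_W$ with $P\varphi=Q\psi$.

*Proof.* Let $\lambda:Y\to\mathbb Z^X$ and $\mu:Z\to\mathbb Z^X$ witness admissibility. Form the chart $W_0=X\sqcup Y\sqcup Z$. For each $x\in X$, the three elements
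$$x,\qquad a_x=\varphi(x),\qquad b_x=\psi(x)$$
of $R_{W_0}$ have the same value. We keep the same names for their images in later rings.

Grade $W_0$ by $\mathbb Z^Y$, giving each $y\in Y$ degree $e_y$ and all other variables degree $0$. Then $x$ and $b_x$ have degree $0$. Apply Lemma 3.3 once for each $x$. We obtain an admissible map $R_{W_0}\to R_{W_1}$, a compatible grading, and units $g_x$ of degree $0$ with
$$b_x=g_xx.$$
For $\alpha\in\mathbb Z^X$ put $g^\alpha=\prod_x g_x^{\alpha_x}$. The element $g^{\lambda(y)}y$ has degree $e_y$ and value $v(y)$. By Lemma 3.1(a), there is an admissible map
$$P:R_Y\to R_{W_1},\qquad P(y)=g^{\lambda(y)}y.$$
This substitution multiplies every $\lambda$-homogeneous element of degree $\alpha$ by $g^\alpha$. In particular, $P(a_x)=g_xa_x$.

Now grade $W_0$ by $\mathbb Z^Z$, giving each $z\in Z$ degree $e_z$ and all other variables degree $0$. By Lemma 3.1(b), $W_1$ has a compatible grading, in which $x$ and $a_x$ have degree $0$. As before, we obtain an admissible map $R_{W_1}\to R_W$, a compatible grading, and units $f_x$ of degree $0$ with
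$$a_x=f_xx.$$
The rule $Q(z)=f^{\mu(z)}z$ defines an admissible map $Q:R_Z\to R_W$, and $Q(b_x)=f_xb_x$.

Compose $P$ with $R_{W_1}\to R_W$. It remains admissible by Lemma 3.1(c). For every $x\in X$,
$$P\varphi(x)=g_xa_x=g_xf_xx=f_xb_x=Q\psi(x).$$
A $k$-algebra homomorphism from $R_X$ is determined by its values on $X$, so $P\varphi=Q\psi$. ∎

**Lemma 4.2.** Let $v:R\to S$ be a surjective valuation such that:

1. $v(a)=v(b)$ implies $aR=bR$;
2. for all $a,b\in R$ there is $t\in R$ with $v(a+tb)=v(a)\wedge v(b)$.

Then $R$ is Bézout, has stable range one, and satisfies $\operatorname{Div}(R)\cong S$.

*Proof.* If $v(a)\le v(b)$, surjectivity gives $c$ with $v(b)=v(ac)$, so $b\in aR$ by (1). The converse is clear. Thus $aR\mapsto v(a)$ is an isomorphism $\operatorname{Prin}(R)\to S$.

With $t$ as in (2), the element $a+tb$ divides both $a$ and $b$. Hence $aR+bR=(a+tb)R$, and $R$ is Bézout. If $a,b$ are comaximal, then $a+tb$ is a unit, which is the definition of stable range one. ∎

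We use one result from infinite combinatorics.

**Ditor's theorem** ([7]; see also [9, Proposition 2.2]). There is a lattice $L$ of cardinality $\aleph_1$, with a least element, in which every set ${\downarrow}i=\{h:h\le i\}$ is finite and every element has at most two lower covers.

**Proof of Theorem A.** Fix a surjection $i\mapsto s_i$ from $L$ onto $S$. By recursion on $|{\downarrow}i|$, we construct a directed system of rings $R_i=R_{X_i}$ with admissible transition maps. Each $R_i$ is countable. Once it is constructed, we fix an enumeration of $R_i\times R_i$ by $\mathbb N$, allowing repetitions.

At $i$, first choose a chart whose ring receives commuting admissible maps from all $R_h$ with $h<i$:

- If $i$ is the least element, use the empty chart.
- If $i$ has a single lower cover $j$, use $X_j$.
- If $i$ has two lower covers $j,l$, amalgamate $R_j$ and $R_l$ over $R_{j\wedge l}$ by Proposition 4.1. Every $h<i$ lies below $j$ or $l$. If it lies below both, it lies below $j\wedge l$, so the two resulting maps from $R_h$ agree.

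Next perform the following finitely many admissible extensions. Adjoin a variable of value $s_i$. Then, for each $h<i$ and each of the first $|{\downarrow}i|$ pairs $(a,b)$ from $R_h$, do two things:

- Adjoin a new variable $t$ of value $0$. Grading by degree in $t$, (3.1) gives $v(a+tb)=v(a)\wedge v(b)$.
- If $v(a)=v(b)$, use Lemma 3.3 to make $a$ a unit multiple of $b$.

Let $X_i$ be the resulting chart. The transition maps into $R_i$ are the evident composites.

Put $R=\varinjlim R_i$. The valuations on the $R_i$ induce a surjective valuation $R\to S$. Since $L$ is infinite and directed, each $h$ has upper bounds $i>h$ with $|{\downarrow}i|$ arbitrarily large. So every pair of elements of $R$ is treated at some stage, and Lemma 4.2 applies. ∎

**Proof of Theorem C(1).** Let $S$ be countable. Blow-ups and adjunctions of variables are injective on polynomial rings. Enumerating the countably many tasks, we can therefore build a chain $k[X_0]\subseteq k[X_1]\subseteq\cdots$ with the following properties:

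- Every element of $S$ occurs as a value.
- For each pair $a,b$ of nonzero elements of the union, at some stage $a=ma'$ and $b=mb'$ as in Lemma 3.2, and a new variable $t$ of value $0$ is then adjoined.
- The construction of Lemma 3.3 is applied to each pair of equal value.

The union is a domain with a surjective valuation to $S$. Let $D$ be its localization at the elements of value $0$. In the second property, $a'+tb'$ is a unit of $D$. Hence $aD+bD=mD=(a+tb)D$, so $D$ is a Bézout domain. For $I=\{r\in D:v(r)=\infty\}$, the ring $D/I=\varinjlim R_{X_n}$ satisfies the hypotheses of Lemma 4.2. ∎

## 5. Bézout monoids with prescribed stalks

Let $\Gamma$ be a totally ordered abelian group. By a *chain* we now mean $\Gamma^+\cup\{\infty\}$, or a quotient obtained by collapsing a proper upper set to $\infty$.

Every chain is a Bézout monoid. Axioms (B1) and (B2) are immediate. For (B3), take $b'=0$ if $b\le a$. If $a<b$, then $a\ne\infty$, so $a=a+a'$ forces $a'=0$, and any $b'$ with $b=a+b'$ works.

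An **$n$-cube** consists of countable chains $C_I$ for $I\subseteq\{1,\dots,n\}$, together with commuting monoid homomorphisms $\iota_{I,J}:C_I\to C_J$ for $I\subseteq J$ that preserve $\infty$. These maps are monotone, so they also preserve $\wedge$ and $\vee$.

Take disjoint discrete spaces $\Omega_i$ with $|\Omega_i|=\aleph_{i-1}$, and form the product of their one-point compactifications:
$$T=\prod_{i=1}^n(\Omega_i\cup\{*\}).$$
For $p\in T$, put $I(p)=\{i:p_i\ne *\}$. Let $p|I$ be obtained from $p$ by replacing the coordinates outside $I$ by $*$. The sets
$$U(p,E)=\{q:\ q_i=p_i\text{ for }i\in I(p),\ \ q_i\notin E\text{ for }i\notin I(p)\},$$
with $E\subseteq\bigcup_i\Omega_i$ finite, form a base of clopen neighbourhoods of $p$.

A **section** is a function $s$ on $T$ with $s(p)\in C_{I(p)}$ such that, for each $p$, there is a finite $E$ with
$$s(q)=\iota_{I(p),I(q)}\,s(p)\qquad\text{for all }q\in U(p,E).\tag{5.1}$$
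Let $S(C)$ be the set of sections, with pointwise operations.

**Lemma 5.1.** $S(C)$ is a Bézout monoid of cardinality $\aleph_{n-1}$. Its order is the pointwise order, and each evaluation map $S(C)\to C_{I(p)}$ is surjective.

*Proof.* Each $c\in C_{I(p)}$ defines a local section $q\mapsto\iota_{I(p),I(q)}c$ on $U(p,E)$. Extending it by $0$ outside this clopen set proves surjectivity.

Suppose that a finite system of equations in $+$ and $\wedge$, with parameters in $S(C)$, is solvable at every point. By (5.1), a solution at a point extends to a solution on a neighbourhood. Since $T$ is compact and has a base of clopen sets, these neighbourhoods are refined by a finite clopen partition. Patching gives a global solution.

It follows that $a\le b$ pointwise if and only if $b\in a+S(C)$, and that (B3) holds. The distributive laws hold pointwise.

By compactness, each section is specified by finitely many triples $(p,E,c)$. So there are at most $\aleph_{n-1}$ sections. There are already that many with values in $\{0,\infty\}$, one for each clopen set. ∎

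The next lemma is the Kuratowski argument [10] in the form we need.

**Lemma 5.2.** Suppose a finite set $A_p\subseteq S(C)$ is given for each $p\in T$. Then there is $q\in\prod_i\Omega_i$ such that
$$s(q|J)=\iota_{I,J}\,s(q|I)\qquad\text{whenever }I\subseteq J\text{ and }s\in A_{q|I}.$$

*Proof.* Choose a finite set $E_p$ for which (5.1) holds for all $s\in A_p$. Choose $q_n,q_{n-1},\dots,q_1$ in this order. At step $i$, require $q_i\notin E_p$ for every $p$ such that
$$p_i=*,\qquad p_j\in\{q_j,*\}\text{ for all }j>i.$$
The number of such $p$ is finite if $i=1$, and is $\aleph_{i-2}$ if $i>1$. So fewer than $|\Omega_i|$ elements are excluded, and the choice is possible.

For $i\notin I$ we now have $q_i\notin E_{q|I}$. Hence $q|J\in U(q|I,E_{q|I})$ for all $J\supseteq I$. ∎

**Lemma 5.3.** Suppose $S(C)$ is isomorphic to $\operatorname{Div}(R)$ or to $\operatorname{Prin}(R)$. Let $v(a)$ be the section corresponding to $aR$, and put $v_p(a)=v(a)(p)$. Then:

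(a) each $v_p:R\to C_{I(p)}$ is a surjective valuation;

(b) if $v_p(b)\le v_p(a)$, then there are $c,t\in R$ with $ca=tb$ and $v_p(c)=0$.

*Proof.* The ideal corresponding to $v(a)\wedge v(b)$ contains $a$ and $b$, and hence $a+b$. The other valuation axioms are clear.

If a section $s$ corresponds to the ideal $(a_1,\dots,a_r)$, then $s=\bigwedge_jv(a_j)$. Since $C_{I(p)}$ is a chain, $s(p)=v_p(a_j)$ for some $j$. Together with Lemma 5.1, this proves (a).

For (b), choose a clopen neighbourhood $U$ of $p$ on which $v(b)\le v(a)$. Let $s$ be $0$ on $U$ and $\infty$ elsewhere. The preceding paragraph gives $c\in R$ with $v(c)\ge s$ and $v_p(c)=0$. Then $v(ca)\ge v(b)$ everywhere, so $ca\in bR$. ∎

We will also use two standard facts about a valuation with values in a chain. The elements of positive value form a prime ideal. If two elements have different values, their difference has the smaller value.

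## 6. The counterexamples

Put
$$N=\mathbb N\cup\{\infty\},\qquad H=(\mathbb Z\times\mathbb Z)^+\cup\{\infty\},$$
where $\mathbb Z\times\mathbb Z$ is ordered lexicographically with the first coordinate dominant. We abbreviate $\{1,3\}$ to $13$, and so on.

Both parts of Theorem B use one ring identity. If $c_{ij}u_i=t_{ij}u_j$, $c_{jl}u_j=t_{jl}u_l$ and $c_{il}u_i=t_{il}u_l$, then
$$\Theta_{ijl}\,u_l=0,\qquad\text{where}\quad \Theta_{ijl}=c_{il}t_{ij}t_{jl}-c_{ij}c_{jl}t_{il}.\tag{6.1}$$
Indeed, each of the two terms, multiplied by $u_l$, equals $c_{ij}c_{jl}c_{il}u_i$.

### 6.1. Proof of Theorem B(1)

Define a $3$-cube with the following chains:

- $C_\varnothing=2\mathbb N\cup\{\infty\}$;
- $C_1=C_2=C_3=C_{12}=C_{23}=N$;
- $C_{13}$ is $H$ with all $(m,r)$, $m\ge2$, collapsed to $\infty$;
- $C_{123}=\{0,1,\infty\}$ is $N$ with all $m\ge2$ collapsed to $\infty$.

The maps involving $C_{13}$ are determined by
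$$\iota_{1,13}(1)=(1,1),\qquad \iota_{3,13}(1)=(1,0),\qquad \iota_{13,123}(m,r)=m.$$
The other maps are the evident inclusions and truncations. Both paths from $C_\varnothing$ to $C_{13}$ send $2$ to $\infty$, and the other faces clearly commute. By Lemma 5.1, $S(C)$ is a Bézout monoid of cardinality $\aleph_2$.

Suppose it is realized by a ring $R$ as in Lemma 5.3.

**Step 1: local choices.** We attach finitely many elements of $R$ to each $p\in T$, by recursion on $|I(p)|$. Whenever the requested elements do not exist, we attach zeros instead.

- If $I(p)=\varnothing$, choose $g$ with $v_p(g)=2$.
- If $I(p)=\{i\}$, choose $u_i,a_i,b_i$ with
$$v_p(u_i)=1,\qquad v_p(a_i)=v_p(b_i)=0,\qquad a_ig=b_iu_i^2.$$
By Lemma 5.3, this is possible whenever $v_p(g)=2$.
- If $I(p)=\{i,j\}$ with $i<j$, use the elements attached to $p|\{i\}$ and $p|\{j\}$. Choose $c_{ij},t_{ij}$ with
$$c_{ij}u_i=t_{ij}u_j,\qquad v_p(c_{ij})=0.$$
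This is possible whenever $v_p(u_j)\le v_p(u_i)$. Also attach
$$\Delta_{ij}=a_jb_it_{ij}^2-a_ib_jc_{ij}^2.$$
- If $I(p)=123$, attach nothing.

Apply Lemma 5.2 to the sections $v(r)$ of the attached elements, obtaining $q$. From now on, the symbols above denote the elements attached to the points $q|I$, and we write $v_I=v_{q|I}$. Thus
$$v_J(r)=\iota_{I,J}\,v_I(r)\qquad\text{if $r$ is attached to $q|I$ and $I\subseteq J$}.\tag{6.2}$$

In particular $v_i(g)=2$, so the choices at the points $q|\{i\}$ were possible. Then (6.2) gives $v_{ij}(u_j)\le v_{ij}(u_i)$ for $i<j$, so the choices at the points $q|\{i,j\}$ were possible too.

**Step 2: the values of the $\Delta_{ij}$.** In $R$ we have
$$\Delta_{ij}u_j^2=c_{ij}^2\,(a_jb_iu_i^2-a_ib_ju_j^2)=c_{ij}^2\,(a_ja_ig-a_ia_jg)=0.$$
For $ij=12$ or $23$, the value $v_{ij}(u_j^2)=2$ is finite in $N$. Hence
$$v_{12}(\Delta_{12})=\infty,\qquad v_{23}(\Delta_{23})=\infty.$$

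For $ij=13$, the equation $c_{13}u_1=t_{13}u_3$ gives $(1,1)=v_{13}(t_{13})+(1,0)$. So $v_{13}(t_{13})=(0,1)$. The two terms of $\Delta_{13}$ therefore have values $(0,2)$ and $0$, and
$$v_{13}(\Delta_{13})=0.$$

**Step 3: the contradiction.** Let $K$ be the fraction field of $R/\mathfrak p$, where $\mathfrak p=\{r:v_{123}(r)>0\}$. By (6.2), the elements $a_i$, $c_{ij}$ and $\Delta_{13}$ are nonzero in $K$, while $\Delta_{12}$ and $\Delta_{23}$ vanish there. Put $\beta_i=b_i/a_i$ and $\tau_{ij}=t_{ij}/c_{ij}$ in $K$. Then
$$\beta_1\tau_{12}^2=\beta_2,\qquad \beta_2\tau_{23}^2=\beta_3,\qquad \beta_1\tau_{13}^2\ne\beta_3.\tag{6.3}$$

By (6.1), $\Theta_{123}u_3=0$. Since $v_{123}(u_3)=1\ne\infty$, the value $v_{123}(\Theta_{123})$ cannot be $0$. So $\Theta_{123}\in\mathfrak p$, which says that $\tau_{13}=\tau_{12}\tau_{23}$. This contradicts (6.3). ∎

### 6.2. Proof of Theorem B(2)

Define a $4$-cube by $C_\varnothing=C_{1234}=\{0,\infty\}$, $C_{13}=H$, and $C_I=N$ for all other $I$. The maps out of $C_\varnothing$ are forced. The other edges are as follows:

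- $\iota_{1,13}(1)=(1,1)$ and $\iota_{3,13}(1)=(1,0)$;
- $\iota_{13,134}(m,r)=m$;
- $\iota_{13,123}(0,r)=r$, and $\iota_{13,123}(m,r)=\infty$ for $m>0$;
- the maps $C_{12},C_{23}\to C_{123}$ and $C_{124},C_{134},C_{234}\to C_{1234}$ send every nonzero element to $\infty$;
- the map $C_{123}\to C_{1234}$ sends every finite element to $0$;
- every remaining edge is the identity of $N$.

To check commutativity, note that the generator of $C_i$ goes to $1$ at each triple containing $4$, and to $\infty$ at $123$, along either path. For $ij\ne13$, the generator of $C_{ij}$ goes to $\infty$ at the top. Finally, $(m,r)\in C_{13}$ goes to $0$ at the top if $m=0$, and to $\infty$ otherwise, along either path.

Thus $S(C)$ is a Bézout monoid of cardinality $\aleph_3$. It is semiprime because every $C_I$ is.

Suppose it is realized by $R$. With the conventions of §6.1, attach:

- at points with $I(p)=\{i\}$, an element $u_i$ with $v_p(u_i)=1$;
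- at points with $I(p)=\{i<j\}$, elements $c_{ij},t_{ij}$ with $c_{ij}u_i=t_{ij}u_j$ and $v_p(c_{ij})=0$;
- at points with $I(p)=\{i<j<l\}$, the element $\Theta_{ijl}$.

Choose $q$ by Lemma 5.2. As before, (6.2) holds and all the choices at the points $q|I$ were possible. We have $v_{13}(t_{13})=(0,1)$, and $v_{ij}(t_{ij})=0$ for every other pair.

For $i<j\le3$, identity (6.1) and $v_{ij4}(u_4)=1$ give $v_{ij4}(\Theta_{ij4})=\infty$. At $123$, the element $t_{13}$ has value $1$, while all the other factors appearing in $\Theta_{123}$ have value $0$. Hence $v_{123}(\Theta_{123})=0$.

Pass to the fraction field of $R/\{r:v_{1234}(r)>0\}$. By (6.2), all $c_{ij}$ and $t_{ij}$ are nonzero there, the three elements $\Theta_{ij4}$ vanish, and $\Theta_{123}$ does not. Put $\tau_{ij}=t_{ij}/c_{ij}$. The vanishing of $\Theta_{ij4}$ gives $\tau_{ij}=\tau_{i4}/\tau_{j4}$ for $i<j\le3$. Therefore $\tau_{12}\tau_{23}=\tau_{13}$, so $\Theta_{123}$ vanishes. This is a contradiction. ∎

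### 6.3. Proof of Theorem C(2)

Use the face $C_\varnothing,C_1,C_3,C_{13}$ of the cube in §6.1, renaming the index $3$ as $2$. Its monoid of sections $S$ has cardinality $\aleph_1$.

Suppose $S\cong\operatorname{Div}(D/I)$ with $D$ a Prüfer domain. The nonzero finitely generated ideals of $D$ form the positive cone of a lattice-ordered abelian group $G$. Extension of ideals gives a surjection $\pi:G^+\cup\{\infty\}\to S$ preserving $+$, $\wedge$ and $\infty$.

To $p=(*,*)$ attach $g\in G^+$ with $\pi(g)(p)=2$. To each $p$ with $I(p)=\{i\}$ attach $u_i\in G^+$ with $\pi(u_i)(p)=1$, together with
$$a_i=g-(g\wedge2u_i),\qquad b_i=2u_i-(g\wedge2u_i).$$
Apply Lemma 5.2 to the images of these elements under $\pi$, obtaining $q$, and use the elements attached to the points $q|\{i\}$.

At $q|\{i\}$, both $\pi(g)$ and $\pi(2u_i)$ equal $2$. So $\pi(a_i)$ and $\pi(b_i)$ are $0$ there, and hence also at $q$.

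Put $t=u_1-(u_1\wedge u_2)$ and $c=u_2-(u_1\wedge u_2)$. At $q$, the values of $\pi(u_1)$ and $\pi(u_2)$ are $(1,1)$ and $(1,0)$. Thus $\pi(t)(q)=(0,1)$ and $\pi(c)(q)=0$.

In $G$ we have $2u_i+a_i-b_i=g$ for $i=1,2$, and therefore
$$2t+a_1+b_2=2c+a_2+b_1.$$
Applying $\pi$ and evaluating at $q$ gives $(0,2)=0$, a contradiction. ∎

**Remark.** Theorems A and B show that the least cardinality of a *semiprime* counterexample is $\aleph_2$ or $\aleph_3$. I have not determined which.
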